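\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eu}{{\rm Eu}}
\newcommand{\Def}{{\rm Def}}
\newcommand{\Dev}{{\rm Dev}}

\begin{document}

\title[Euler obstruction and curvatures at all scales]{Euler obstruction and Lipschitz-Killing curvatures at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutertre expressed the value at a point of a complex constructible function as a sum of limits of Lipschitz-Killing curvature integrals. We prove a version of this formula in balls of arbitrary radius. We then give the sharp rate at which the curvature integrals approach integers, on any range of scales. At a point, this rate is $r^{2/M}$, where $M$ is the largest polar multiplicity. The constants in both estimates depend only on the ambient dimension. We also compute the second term of Dutertre's formula.
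\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a reduced closed analytic subset of pure dimension $d$ of the open ball $\mathring{B}_R \subset \C^n$, $0<R\le +\infty$. For $0 \le k \le d$ and $0<r<R$, we put
\begin{align*}
\Theta_k(X,r)&=\frac{(-1)^{d-k}}{k!\, b_{2k} r^{2k}} \int_{X_{\rm reg}\cap B_r} {\rm ch}_{d-k}\wedge \kappa^k \\
&=\frac{(-1)^{d-k}}{b_{2k} r^{2k}s_{2n-2k-1}} \int_{X_{\rm reg}\cap B_r} K_{2d-2k}(x)\,dx ,
\end{align*}
where ${\rm ch}_j$, $\kappa$ and $K_j$ are the Chern forms, the K\"ahler form and the Lipschitz-Killing curvatures of $X_{\rm reg}$ (the second expression is for $d<n$; see \cite{Du}, Lemma 2.2). Let $\phi$ be a function on $\mathring{B}_R$, constructible with respect to a complex analytic Whitney stratification with connected strata $V_i$ of dimension $d_i$, and let $\eta(V_i,\phi)$ be its normal Morse indices. We consider the Gauss-Bonnet defect
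$$\Def(\phi,r)=\chi(B_r,\phi)-\sum_i \eta(V_i,\phi)\sum_{k=0}^{d_i}(-1)^{d_i-k}\Theta_k(\overline{V_i},r).$$
For $r$ small, $\chi(B_r,\phi)=\phi(0)$. The main theorem of Dutertre's paper \cite{Du} (Theorem 4.4) says that
\begin{equation}\label{Dutertre}
\lim_{r\to 0}\Def(\phi,r)=0 .
\end{equation}
In his statement, $V_0$ is the stratum of the origin and the terms with $k\le d_0$ are gathered into $\eta(V_0,\phi)$. In the algebraic case, he also proved that $\Def(\phi,r)\to 0$ as $r\to+\infty$ (\cite{Du}, Theorem 5.2).

Our purpose is to replace these two limits with sharp inequalities, valid for all radii and uniform in $\phi$. The functions $\Theta_k(X,-)$ are nonnegative and nondecreasing. We set
$$\Theta(\phi,r)=\sum_i |\eta(V_i,\phi)|\sum_{k=0}^{d_i}\Theta_k(\overline{V_i},r).$$
Our first result (Theorem \ref{GB}) is the inequality
\begin{equation}\label{IntroA}
\min\big(1,|\Def(\phi,r)|\big)\le c\,\big(\Theta(\phi,2r)-\Theta(\phi,r/2)\big),\qquad 0<r<R/2,
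\end{equation}
where $c$ depends only on $n$. Since a bounded monotone function converges, it contains both theorems of Dutertre.

Our main result (Theorem \ref{Main}) gives the size of each term. Let $p_0,\ldots,p_d$ be integers such that $|\Theta_k(X,r)-p_k|\le \frac12$ for all $k$ and $r_-<r<r_+$, and let $M=\max(1,p_1,\ldots,p_d)$. Then, on this interval,
\begin{equation}\label{IntroB}
\sum_{k=0}^d|\Theta_k(X,r)-p_k|\le c\left[\Big(\frac{r_-}{r}\Big)^{2/M}+\Big(\frac{r}{r_+}\Big)^{2/M}\right],
\end{equation}
and $\chi(B_r,\Eu_X)=\sum_k(-1)^{d-k}p_k$ as soon as the right-hand side is less than $1$. Again $c$ depends only on $n$; in particular it does not depend on $M$. There is no hypothesis on $X$, because the radii at which some $\Theta_k$ crosses a half-integer cut $(0,R)$ into intervals of this kind.

For $r_-=0$, the $p_k$'s are the polar multiplicities of $X$, and we obtain \eqref{Dutertre} with an effective error term of order $r^{2/M}$ (Corollary \ref{Local}). For $r_+=+\infty$, we obtain the global version (Corollary \ref{Global}). The other intervals describe the intermediate scales of a degenerating family, such as a family of Milnor fibres. For a fixed germ, Theorem \ref{Second} gives the exact order of the left-hand side of \eqref{IntroB} and the second term in \eqref{Dutertre}.

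The inequalities \eqref{IntroA} and \eqref{IntroB} are optimal up to the value of $c$, which we do not compute. The number $M$ cannot be replaced with the multiplicity. The truncation at $1$ in \eqref{IntroA} cannot be removed in general, even after integration in $r$ (Proposition \ref{Dilog}).

Let us situate these results. The relations between limits of curvature integrals and invariants of complex singularities go back to Griffiths \cite{Gr}, Langevin \cite{La} and Loeser \cite{Lo}. The monotonicity of the $\Theta_k$'s and the identification of their limits with polar multiplicities belong to this classical theory, and $\Eu_X(0)$ is the alternating sum of these multiplicities by L\^e and Teissier \cite{LT}. After \cite{Du}, such limits were studied in the definable setting in \cite{DuPolar,NV,DuKin,DG,PSS}; these works concern the limits themselves. For the volume term $\Theta_d$, a rate $O(r^\epsilon)$ with some $\epsilon>0$ appears in \cite{BDM}. For a fixed germ, some power rate for all the terms can be deduced from the theory of subanalytic integrals \cite{CLR}, with no control on the exponent or the constant. The scales at which curvature concentrates in Milnor fibres of plane curves were found by Garc\'{\i}a Barroso and Teissier \cite{GT}.

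The proofs rest on a pointwise identity on the conormal space (Lemma \ref{Identity}). We combine it with several known ideas: Weyl's computation of the volume of tubes, Ahlfors' length-area method, the isoholonomic inequality \cite{HS}, the Efron-Stein resampling argument and an integration by parts of Chern-Levine-Nirenberg type.

Our notation is the following:
\begin{itemize}
\item $B_r$ and $S_r$ are the closed ball and the sphere with center $0$ and radius $r$; $b_k$ and $s_k$ are the volumes of the $k$-dimensional unit ball and unit sphere,
\item $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$, so that $dd^c=\frac{i}{2\pi}\partial\bar\partial$; we often omit the sign $\wedge$,
\item for $J=[s,s']$, we write $J^a=[s-a,s'+a]$,
\item $c$ is a positive constant which depends only on $n$ and may change from line to line.
\end{itemize}
We refer to \cite{De}, Chapter III, for the formulas of Stokes, Poincar\'e-Lelong, Lelong-Jensen and Crofton on analytic sets.

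Section 2 expresses the curvatures on the conormal space. In Section 3, we prove \eqref{IntroA}. Section 4 contains estimates on random sections, which we use in Section 5 to prove \eqref{IntroB} and its consequences. Optimality is discussed in Section 6.

\section{Constructible functions, conormal space and curvatures}

\subsection{Constructible functions}
We denote by $\chi(B_r,-)$ the linear form on constructible functions which sends ${\bf 1}_Z$ to $\chi(Z\cap B_r)$ for every closed analytic set $Z$. The Euler obstructions $\Eu_{\overline{V_i}}$ form a basis of the constructible functions and $\eta(V_i,\Eu_{\overline{V_j}})=\delta_{ij}$ (see \cite{Du}, Section 3.3, or \cite{Sch}, Chapter 5). Hence
\begin{equation}\label{Basis}
\phi=\sum_i\eta(V_i,\phi)\,\Eu_{\overline{V_i}},
\end{equation}
and for $X$ of pure dimension $d$,
\begin{align*}
\Def(\Eu_X,r)&=\chi(B_r,\Eu_X)-\sum_k(-1)^{d-k}\Theta_k(X,r),\\
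\Theta(\Eu_X,r)&=\sum_k\Theta_k(X,r).
\end{align*}
If $d=0$ or $d=n$, the $\Theta_k$'s are integers and the defect vanishes, so our estimates are trivial. In the proofs, we therefore assume that $1\le d\le n-1$. We put $\Theta_k=0$ for $k>d$. We do not assume that $0\in X$.

Suppose that $S_r$ is transverse to the strata of $X$. For almost all $a$ close to $0$, stratified Morse theory \cite{GM,Sch} gives
\begin{equation}\label{Morse}
\chi(B_r,\Eu_X)=\sum_z(-1)^{\sigma(z)},
\end{equation}
where $z$ runs over the critical points of $|z-a|^2$ on $X_{\rm reg}$ lying in $B_r$ and $\sigma(z)$ is the Morse index. Indeed, by transversality we may move the center of the ball to $a$, and then a critical point $z \in V_i$ contributes $(-1)^{\sigma(z)}\eta(V_i,\Eu_X)$.

\subsection{The conormal space}
We write $\xi\cdot z=\sum_j\xi_jz_j$. Let $\Lambda\subset\mathring{B}_R\times\C^n$ be the closure of $\{(z,\xi) \mid z\in X_{\rm reg},\ \xi\cdot T_zX=0\}$, and let $C\subset\mathring{B}_R\times\PP^{n-1}$ be its projectivization. These are analytic sets of pure dimensions $n$ and $n-1$, on which $\xi\cdot dz=0$. We set
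$$\tau=\log|z|^2,\qquad \beta=dd^c|z|^2,\qquad\alpha=dd^c\tau\ \ (z\ne0),\qquad\omega=dd^c\log|\xi|^2,$$
$$h=\xi\cdot z,\qquad v=\frac{|h|^2}{|\xi|^2},\qquad u=\frac{v}{|z|^2}.$$
Thus $u$ is the squared sine of the angle between $z$ and the hyperplane $\ker\xi$. Note that
\begin{equation}\label{Beta}
|z|^{-2}\beta=\alpha+d\tau\wedge d^c\tau .
\end{equation}
For $0\le k\le n-1$, we always write $k'=n-1-k$.

\begin{lemma}\label{Identity}
We have
\begin{equation}\label{Conormal}
\Theta_k(X,r)=r^{-2k}\int_{C\cap\{|z|\le r\}}\beta^k\omega^{k'} .
\end{equation}
Moreover $dd^cv+v\omega\ge0$ and, on $C\setminus\{z=0\}$,
\begin{equation}\label{Key}
|z|^{2k+2}\alpha^k\omega^{k'}=v\,\beta^k\omega^{k'}+k'\,(dd^cv+v\omega)\,\beta^k\omega^{k'-1}.
\end{equation}
\end{lemma}
\proof Fix a point of $C$ above $X_{\rm reg}$. By Takagi's diagonalization, there are unitary coordinates in which $T_zX=\C^d\times\{0\}$, $\xi=(0,\ldots,0,1)$ and the holomorphic Hessian of $-z_n|_X$ is diagonal, with entries $\mu_1,\ldots,\mu_d\ge0$. In the chart $\xi_n=1$, the functions $(w_1,\ldots,w_{n-1})=(z_1,\ldots,z_d,\xi_{d+1},\ldots,\xi_{n-1})$ are local coordinates on $C$. At our point, $d\xi_j=\mu_jdz_j$ for $j\le d$ and $dz_j=0$ for $j>d$.

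Put $\epsilon_j=\frac{i}{2\pi}dw_j\wedge d\bar w_j$. Then $\beta=\sum x_j\epsilon_j$ and $\omega=\sum y_j\epsilon_j$, where $(x_j,y_j)=(1,\mu_j^2)$ for $j\le d$ and $(x_j,y_j)=(0,1)$ for $j>d$. So $\beta^k\omega^{k'}=\sum_I\Omega_I$, where $I$ runs over the subsets of $\{1,\ldots,n-1\}$ with $k$ elements and
$$\Omega_I=k!\,k'!\prod_{j\in I}x_j\prod_{j\notin I}y_j\ \epsilon_1\cdots\epsilon_{n-1}.$$
The second fundamental form $II$ in the direction $\bar\xi$ has eigenvalues $\pm\mu_j$. Hence $\beta^k\omega^{k'}$ vanishes if $k>d$, and otherwise equals
$$(-1)^{d-k}k!\,k'!\,\sigma_{2d-2k}(II)\,\epsilon_1\cdots\epsilon_{n-1},$$
where $\sigma_j$ is the $j$-th elementary symmetric function. By definition, $K_j$ is the integral of $\sigma_j(II)$ over the unit normal sphere, which is fibred in circles of length $2\pi$ over the fibre of $C$. So the integral of $\beta^k\omega^{k'}$ along the fibres of $C$ is $(-1)^{d-k}\frac{k!k'!}{2\pi^n}K_{2d-2k}\,dx$. As $b_{2k}s_{2n-2k-1}=\frac{2\pi^n}{k!k'!}$, we get \eqref{Conormal}.

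At our point, $\partial|z|^2=\sum_{j<n}\bar z_jdz_j$, $dh=\sum_{j<n}z_jd\xi_j$, $v=|z_n|^2$ and $dd^cv+v\omega=\frac{i}{2\pi}dh\wedge d\bar h\ge0$. Therefore
\begin{align*}
k\,d|z|^2\wedge d^c|z|^2\wedge\beta^{k-1}\omega^{k'}&=\sum_I\Big(\sum_{j\in I}|z_j|^2\Big)\Omega_I,\\
k'(dd^cv+v\omega)\,\beta^k\omega^{k'-1}&=\sum_I\Big(\sum_{j\notin I,\,j<n}|z_j|^2\Big)\Omega_I .
\end{align*}
The sum of these two forms is $(|z|^2-v)\beta^k\omega^{k'}$. By \eqref{Beta}, the first one is $|z|^2\beta^k\omega^{k'}-|z|^{2k+2}\alpha^k\omega^{k'}$. This proves \eqref{Key}. \endproof

Let $\widetilde C$ be the closure of the graph of the map $[z]:C\setminus\{z=0\}\to\PP^{n-1}$ and let $D$ be its exceptional divisor. The forms $\alpha$ and $\omega$ extend to $\widetilde C$ as pull-backs of the Fubini-Study form, and $dd^c\tau=\alpha+[D]$ there. Put $m_0=0$ and $m_k=\int_D\alpha^{k-1}\omega^{k'}$ for $k\ge1$. These nonnegative integers are the multiplicities at $0$ of the generic $k$-dimensional polar varieties of $X$ (see \cite{LT,Te}). By \eqref{Conormal} and Stokes' formula,
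\begin{equation}\label{Monotone}
\Theta_k[t]:=\Theta_k(X,e^{t/2})=m_k+\int_{\widetilde C\cap\{\tau\le t\}}\alpha^k\omega^{k'} .
\end{equation}
In particular, $\Theta_k$ is continuous, nondecreasing and tends to $m_k$ at $r=0$. In all dimensions, we write $m_k(X)$ for this limit. If $X$ is algebraic, Crofton's formula shows that $\Theta_k(X,r)$ tends at infinity to the degree $\delta_k(X)$ of the generic $k$-dimensional polar variety.

\subsection{Increments of the curvatures}
For a compact interval $J$ and an analytic set $Y\subset\widetilde C$ of pure dimension, we put $Y_J=Y\cap\{\tau\in J\}$ and
$$\nu(J)=\sum_{k}\int_{C_J}\alpha^k\omega^{k'},\qquad H(Y,J)=\int_{Y_J}u\,\Xi^{\dim Y},\qquad\hbox{where }\ \Xi=|z|^{-2}\beta+\omega .$$
By \eqref{Monotone}, $\nu(J)$ is the increment of $\sum_k\Theta_k[t]$ over $J$. The objects $u$, $\alpha$, $\omega$ and $\Xi$ are invariant under dilations of $z$. All the intervals below are understood to lie in $(-\infty,\log R^2)$.

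\begin{proposition}\label{Compare}
We have
$${\rm (i)}\ H(C,J)\le c\,\nu(J),\qquad{\rm (ii)}\ \nu(J)\le c\,H(C,J^1),\qquad{\rm (iii)}\ \sup_{C_J}u\le c\,\nu(J^1).$$
\end{proposition}
\proof By \eqref{Key}, $u|z|^{-2k}\beta^k\omega^{k'}\le\alpha^k\omega^{k'}$, which gives (i).

Let $\zeta$ be a smooth compactly supported function and let $F=\zeta(\tau)e^{-(k+1)\tau}$. We multiply \eqref{Key} by $F$ and integrate by parts:
\begin{equation}\label{Weak}
\int_C\zeta(\tau)\,\alpha^k\omega^{k'}=(k'+1)\int_C Fv\,\beta^k\omega^{k'}+k'\int_C v\,dd^cF\wedge\beta^k\omega^{k'-1}.
\end{equation}
Take $\zeta\ge0$ supported in $J^1$, equal to $1$ on $J$, with $C^2$-norm at most $c$. Then $dd^cF\le c|z|^{-2k-4}\beta$, and (ii) follows.

For (iii), a dilation and a rotation reduce us to a point of $C$ where $|z|=1$ and $\xi=(0,\ldots,0,1)$. In the chart $\xi_n=1$, consider the Euclidean ball of radius $1/4$ centered at this point. On this ball $|\tau|\le1$, the function $|h|^2$ is plurisubharmonic and comparable to $u$, and the Euclidean K\"ahler form is comparable to $\Xi$. By the sub-mean value inequality on analytic sets, which follows from the Lelong-Jensen formula, the value of $|h|^2$ at the center is at most $4^{2n-2}/b_{2n-2}$ times its integral over the part of $C$ inside the ball. We conclude with (i). \endproof

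\section{The Gauss-Bonnet formula in a ball of arbitrary radius}
In this section, we compute the degree of the normal exponential map of $X$ in two ways.

\begin{theorem}\label{GB}
For every constructible function $\phi$ on $\mathring{B}_R$ and for $0<r<R/2$, we have
$$\min\big(1,|\Def(\phi,r)|\big)\le c\,\big(\Theta(\phi,2r)-\Theta(\phi,r/2)\big).$$
\end{theorem}
\proof The function $\min(1,|\cdot|)$ is subadditive and the coefficients in \eqref{Basis} are integers, so we may assume that $\phi=\Eu_X$. Both sides are right-continuous in $r$, because for $Z$ analytic, $Z\cap B_{r+\epsilon}$ retracts by deformation onto $Z\cap B_r$ when $\epsilon$ is small. So we may assume that $S_r$ is transverse to the strata and, after a dilation, that $r=1$. Put $\Delta=\Theta(\phi,2)-\Theta(\phi,1/2)$. It is enough to treat the case where $\Delta$ is less than a small constant. Proposition \ref{Compare} (iii) then gives $u\le1/4$ on $C\cap\{|z|=1\}$.

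{\it Step 1: the degree.} Fix a smooth nondecreasing function $\psi=\psi(|z|)$, equal to $0$ for $|z|\le3/4$ and to $1$ for $|z|\ge1$. On $\Lambda'=\Lambda\cap\{|z|\le1\}$, we define
$$y=\psi z,\qquad \Phi_\lambda(z,\xi)=(1-\lambda)z+\lambda y+\bar\xi\qquad(0\le\lambda\le1).$$
For $|z|=1$, we have $|\Phi_\lambda|^2=|z+\bar\xi|^2\ge3/4$. Let $\varpi$ be a $2n$-form on $\C^n$ of integral $1$, supported in $\{|w|^2\le1/2\}$. The maps $\Phi_\lambda$ are proper, so by Stokes' formula $\int_{\Lambda'}\Phi_\lambda^*\varpi$ depends neither on $\lambda$ nor on $\varpi$.

Take $\lambda=0$ and $\varpi$ concentrated near a generic point $a$ close to $0$. The points of $\Phi_0^{-1}(a)$ are the critical points in \eqref{Morse}. For the complex orientation of $\Lambda$, the Jacobian of $\Phi_0$ at such a point has sign $(-1)^{n-d+\sigma(z)}$, the factor $(-1)^{n-d}$ coming from the conjugation in the fibres. Hence
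\begin{equation}\label{Degree}
(-1)^{n-d}\chi(B_1,\Eu_X)=\int_{\Lambda'}\Phi_1^*\varpi .
\end{equation}
From now on, $\varpi=g(|w|^2)(dd^c|w|^2)^n$, where $g$ is a fixed smooth function which vanishes on $[1/2,+\infty)$ and satisfies $\int_0^\infty g(s)\,d(s^n)=1$.

{\it Step 2: the error is quadratic in $h$.} Let $\beta_y$ and $\beta_\xi$ be the pull-backs of $dd^c|w|^2$ by $y$ and $\xi$. Put $\gamma=\beta_y-\beta_\xi$ and $q=|y|^2+|\xi|^2$. On $\Lambda$ we have $\xi\cdot dy=h\,d\psi$, hence $\sum_j dy_j\wedge d\xi_j=d\psi\wedge dh$. It follows that
$$\Phi_1^*\varpi=g(q+2\psi\,{\rm Re}\,h)\Big(\gamma^n-\frac n\pi\,d\psi\wedge d\,{\rm Im}\,h\wedge\gamma^{n-1}\Big).$$
The involution $\xi\mapsto-\xi$ preserves $\Lambda'$, its orientation, $q$, $\psi$ and $\gamma$, and changes $h$ into $-h$. We average $\Phi_1^*\varpi$ under this involution and apply Taylor's formula to $g$. This gives
$$\Big|\int_{\Lambda'}\Phi_1^*\varpi-\int_{\Lambda'}g(q)\gamma^n\Big|\le c\int_W\big(|h|^2+|h||dh|\big)\,d{\rm vol},$$
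where $W=\Lambda\cap\{3/4\le|z|\le1,\ |\xi|\le2\}$ and $dh$ is restricted to $\Lambda_{\rm reg}$.

Let $W'=\Lambda\cap\{1/2\le|z|\le2,\ |\xi|\le3\}$. Integrating $dd^c|h|^2\wedge(\beta+\beta_\xi)^{n-1}$ by parts against a cut-off function, we get $\int_W|dh|^2\le c\int_{W'}|h|^2$. With $s=|\xi|^2$, we have, for $k\le n-1$ and any $2k$-form $\Omega$ in the variable $z$,
\begin{equation}\label{Fibre}
\Omega\wedge\beta_\xi^{n-k}=\Omega\wedge\omega^{k'}\wedge d(s^{n-k})\wedge d^c\log s\quad\hbox{on }\Lambda\setminus\{\xi=0\},
\end{equation}
since $\Omega\wedge\omega^{n-k}$ vanishes on $C$. The form $d^c\log s$ has integral $1$ on the circles $\{(z,e^{it}\xi)\}$. So \eqref{Fibre} and Proposition \ref{Compare} (i) give $\int_{W'}|h|^2\le c\Delta$. The error is thus at most $c\Delta$.

{\it Step 3: the main term.} For $0<\sigma\le1$, let $\rho(\sigma)\in[3/4,1]$ be the radius at which $|y|^2=\sigma$. On the sphere of this radius, $y$ is a homothety. Hence Stokes' formula and \eqref{Conormal} give
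$$\int_{C\cap\{|y|^2\le\sigma\}}\beta_y^k\omega^{k'}=\sigma^k\,\Theta_k(X,\rho(\sigma)).$$
We write $g(q)$ as the integral of $g''(\sigma+s)$ over $\{\sigma\ge|y|^2,\ s\ge|\xi|^2\}$ and use \eqref{Fibre}:
$$\int_{\Lambda'}g(q)\,\beta_y^k\beta_\xi^{n-k}=\int_0^1\!\!\int_0^1 g''(\sigma+s)\,\sigma^ks^{n-k}\,\Theta_k(X,\rho(\sigma))\,d\sigma\,ds .$$
Replacing $\rho(\sigma)$ with $1$ changes this integral by at most $c\Delta$, and
$$\int_0^1\!\!\int_0^1g''(\sigma+s)\sigma^ks^{n-k}d\sigma\,ds=\frac{k!(n-k)!}{(n+1)!}\int_0^\infty g''(s)s^{n+1}ds=\binom nk^{-1}.$$
Since $\beta_y^n=0$ on $\Lambda$, the binomial formula shows that $\int_{\Lambda'}g(q)\gamma^n$ differs from $\sum_k(-1)^{n-k}\Theta_k(X,1)$ by at most $c\Delta$. With \eqref{Degree} and Step 2, we find $|\Def(\Eu_X,1)|\le c\Delta$. \endproof

Integrating with respect to $dr/r$, we obtain a bound which is linear in the polar degrees.
\begin{corollary}
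If $\phi$ is constructible with respect to a finite algebraic stratification of $\C^n$, then
$$\int_0^{+\infty}\min\big(1,|\Def(\phi,r)|\big)\frac{dr}r\le c\sum_i|\eta(V_i,\phi)|\sum_k\big(\delta_k(\overline{V_i})-m_k(\overline{V_i})\big).$$
\end{corollary}
$\hfill\Box$

\section{Random sections of the conormal space}
We cut $\widetilde C$ by independent random hyperplanes of two types. They are the pull-backs by $[z]$ or by $[\xi]$ of $\{\ell=0\}\subset\PP^{n-1}$, where $\ell$ is a uniformly distributed unit linear form. We write $\|\ell\|([w])=|\ell(w)|/|w|\le1$, and $\E$ denotes the expectation. By the Bertini-Sard theorem, the sections almost surely have the expected dimension and multiplicity one, and have no component in $D$. By Crofton's formula, cutting by a hyperplane and taking the expectation amounts to multiplying by $\alpha$ for the first type, and by $\omega$ for the second.

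Let $N_k(t)$ be the sum of $m_k$ and of the number of points of $\widetilde C\cap\{\tau\le t\}$ lying on $k$ hyperplanes of the first type and $k'$ of the second. By \eqref{Monotone}, $\E N_k(t)=\Theta_k[t]$. We put
$$\Dev(t)=\sum_{k=0}^{n-1}\E\,\big|N_k(t)-\Theta_k[t]\big| .$$
For $1\le k\le n-1$, let $\Gamma_k\subset\widetilde C$ be the curve cut out by $k-1$ hyperplanes of the first type and $k'$ of the second, and let
$$\vartheta_k(t)=m_k+\int_{\Gamma_k\cap\{\tau\le t\}}\alpha .$$
Almost surely $\Gamma_k\cdot D=m_k$, so $\vartheta_k(t)=\int_{\Gamma_k\cap\{\tau=t\}}d^c\tau$ for almost all $t$. The variable $N_k(t)$ is an integer, and $\vartheta_k(t)$ is its mean value with respect to one of the hyperplanes. Therefore
\begin{equation}\label{DevBounds}
\sum_k{\rm dist}(\Theta_k[t],\mathbb Z)\le\Dev(t)\quad\hbox{and}\quad\E\,\big|\vartheta_k(t)-\Theta_k[t]\big|\le\Dev(t).
\end{equation}

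\begin{lemma}\label{Loops}
Fix a curve $\Gamma=\Gamma_k$ and write $\vartheta=\vartheta_k$. Let $f$ be the map $[z]$ (resp. $[\xi]$) on $\Gamma$, let $A(t)$ be the integral of $\alpha$ (resp. $\omega$) over $\Gamma\cap\{\tau\le t\}$, and let $N(\ell,t)$ be the number of zeros of $\ell\circ f$ in this set. For almost all $t$, we have:
\begin{enumerate}
\item[(a)] $x(1-x)\le\vartheta A'$, where $x={\rm dist}(A(t),\mathbb Z)$,
\item[(b)] $\E_\ell|N(\ell,t)-A(t)|\le c\min\big(\vartheta A',\sqrt{\vartheta A'}\big)$.
\end{enumerate}
\end{lemma}
\proof We work on the normalization of $\Gamma$, at a regular value $t$ of $\tau$. We give $\PP^{n-1}$ the quotient metric of the unit sphere, for which lines have area $\pi$. The level $\{\tau=t\}$ is a finite union of circles. Let $L_j$ be the lengths of the loops obtained by applying $f$, and let $L=\sum L_j$. Near this level, write $\alpha$ (resp. $\omega$) as $\rho\,d\tau\wedge d^c\tau$. Since $f$ is conformal, the line element of the loops is $2\pi\sqrt\rho\,d^c\tau$. Also $A'(t)=\int_{\{\tau=t\}}\rho\,d^c\tau$. The Cauchy-Schwarz inequality gives
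\begin{equation}\label{LengthArea}
L^2\le4\pi^2\vartheta A' .
\end{equation}

A loop of holonomy $e^{2\pi ia}$, $0\le a<1$, in the Hopf bundle has length at least $2\pi\sqrt{a(1-a)}$. This is the isoholonomic inequality \cite{HS}; we include a proof. A horizontal lift of constant speed, defined on $[0,1]$, can be written $\sum_{l\in\mathbb Z}w_le^{2\pi i(l+a)s}$, with $\sum|w_l|^2=1$ and $\sum(l+a)|w_l|^2=0$. Its squared length is
$$4\pi^2\sum(l+a)^2|w_l|^2=4\pi^2\Big(a(1-a)+\sum l(l+1)|w_l|^2\Big)\ge4\pi^2a(1-a).$$
The numbers $a$ attached to our loops add up to $\pm A(t)$ modulo $1$, and the function $a(1-a)$, $0\le a<1$, is subadditive on $\mathbb R/\mathbb Z$. So (a) follows from \eqref{LengthArea}.

By the Poincar\'e-Lelong formula, $N(\ell,t)-A(t)$ is the sum of the integrals $Z_j$ of $d^c\log\|\ell\|^2$ over the loops. This form has norm at most $c/\|\ell\|$, whose expectation is a finite constant, so $\E|Z_j|\le cL_j$. If $L_j\le1$, the loop bounds a geodesic cone $Q$ of area at most $cL_j^2$. Then $Z_j$ is the intersection number of $Q$ with $\{\ell=0\}$ minus the integral over $Q$ of the Fubini-Study form. By Poincar\'e's formula of integral geometry, the mean number of intersection points is at most $c\,{\rm area}(Q)$. Hence $\E|Z_j|\le c\min(L_j,L_j^2)$ in all cases. We sum over $j$ and apply \eqref{LengthArea}. \endproof

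\begin{proposition}\label{Iso}
If $T\ge1$ and $\Theta_k[t]\le T$ for all $k\ge1$ and $t\in J$, then
$$\int_J\Dev(t)\,dt\le c\,T\,\nu(J).$$
\end{proposition}
\proof Let $\E_j$ be the mean value with respect to the $j$-th hyperplane used in $N_k$. These operators are commuting contractions of $L^1$ whose product is $\E$, so
$$\E|N_k-\E N_k|\le\sum_{j=1}^{n-1}\E|N_k-\E_jN_k| .$$
The hyperplanes other than the $j$-th cut out a curve distributed as $\Gamma_k$ or as $\Gamma_{k+1}$. We apply Lemma \ref{Loops} (b) to this curve. The corresponding function $A=A_{k,j}$ is nondecreasing and satisfies $\E A_{k,j}(t)=\Theta_k[t]-m_k$.

Let $\epsilon>0$. If $\vartheta\le2T$, then $\vartheta A'\le2TA'$. If $\vartheta>2T$, then
$$\sqrt{\vartheta A'}\le\sqrt{2(\vartheta-T)A'}\le\epsilon(\vartheta-T)+A'/\epsilon .$$
By \eqref{DevBounds}, $\E\max(\vartheta-T,0)\le\Dev(t)$. So for almost all $t\in J$,
$$\Dev(t)\le c\,(T+1/\epsilon)\sum_{k,j}\E A'_{k,j}(t)+c\,\epsilon\,\Dev(t).$$
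Since $\Dev(t)$ is finite, we can absorb the last term by taking $\epsilon=1/(2c)$. It remains to integrate over $J$. \endproof

The next lemma shows that a small proportion of the curves $\Gamma_k$ cannot carry a large part of $H(C,-)$.
\begin{lemma}\label{Slice}
We have $\big(\E\,H(\Gamma_k,J)^2\big)^{1/2}\le c\,H(C,J^{n-2})$.
\end{lemma}
\proof By induction on the number of hyperplanes, it suffices to prove that
\begin{equation}\label{OneSlice}
\big(\E_\ell\,H(Y\cap\{\ell=0\},J)^2\big)^{1/2}\le c\,H(Y,J^1)
\end{equation}
for $Y\subset\widetilde C$ of pure dimension $m\ge2$ and for a hyperplane of either type. By subdivision, Minkowski's inequality and dilation, we may assume that $J\subset[0,1]$. Then on $\{\tau\in J^1\}$, $u$ is comparable to $v$ and $\Xi$ is comparable to the closed form $\Xi_0=\beta+\omega$.

Let $\zeta=\zeta(\tau)$ be a cut-off function as in the proof of Proposition \ref{Compare}. At the center of a unitary chart $\xi_n=1$, we have
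$$dd^c(\zeta^2v)=\tfrac{i}{2\pi}\,\Upsilon\wedge\overline{\Upsilon}+v\,\big(dd^c\zeta^2-4\,d\zeta\wedge d^c\zeta-\zeta^2\omega\big),\qquad\Upsilon=\zeta\,dh+2h\,\partial\zeta .$$
Hence $dd^c(\zeta^2v)\ge-c\,v\,\Xi_0$. Let $\Omega$ be $\alpha$ or $\omega$, according to the type of the hyperplane. Since $\log\|\ell\|\le0$, the Poincar\'e-Lelong formula gives
\begin{align*}
\int_{Y\cap\{\ell=0\}}\zeta^2v\,\Xi_0^{m-1}&=\int_Y\Big(\zeta^2v\,\Omega+\log\|\ell\|^2\,dd^c(\zeta^2v)\Big)\Xi_0^{m-1}\\
&\le c\int_{Y_{J^1}}\big(1-\log\|\ell\|\big)\,v\,\Xi_0^m .
\end{align*}
At each point, $1-\log\|\ell\|$ has the same finite $L^2$-norm with respect to $\ell$. So \eqref{OneSlice} follows from Minkowski's integral inequality. \endproof

\section{Euler obstruction and the rate of convergence}
We can now prove our main theorem.

\begin{theorem}\label{Main}
Let $X\subset\mathring{B}_R$ be a reduced closed analytic set of pure dimension $d$ and let $0\le r_-<r_+\le R$. Let $p_0,\ldots,p_d$ be integers such that $|\Theta_k(X,r)-p_k|\le\frac12$ for all $k$ and all $r\in(r_-,r_+)$. Put $M=\max(1,p_1,\ldots,p_d)$. Then for $r\in(r_-,r_+)$, we have
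$$\sum_{k=0}^d|\Theta_k(X,r)-p_k|\le c\left[\Big(\frac{r_-}{r}\Big)^{2/M}+\Big(\frac{r}{r_+}\Big)^{2/M}\right],$$
where $c$ depends only on $n$. If the right-hand side is less than $1$, then
$$\chi(B_r,\Eu_X)=\sum_{k=0}^d(-1)^{d-k}p_k .$$
\end{theorem}
\proof We put $p_k=0$ for $k>d$. By exhaustion, we may assume that $0<r_-<r_+<R$. Let $t_\pm=\log r_\pm^2$, so that the bracket is
$$w(t)=e^{(t_--t)/M}+e^{(t-t_+)/M}.$$
On $[t_-,t_+]$, we have $|\Theta_k[t]-p_k|={\rm dist}(\Theta_k[t],\mathbb Z)$. Moreover $\nu([t_-,t_+])\le n$, and Proposition \ref{Iso} applies with $T=2M$.

Let $K\ge1$ be a number depending only on $n$, to be chosen in Step 3. Until then, the constants $c$ do not depend on $K$. If $t$ is within $(K+1)M$ of $t_-$ or $t_+$, then $w(t)\ge e^{-K-1}$ and the inequality is trivial. In particular, we may assume that $t_+-t_->2KM$.

{\it Step 1: most curves are good.} By Proposition \ref{Iso}, there exist $t_1\in[t_-,t_-+KM]$ and $t_2\in[t_+-KM,t_+]$ such that $\Dev(t_1)$ and $\Dev(t_2)$ are at most $c/K$. By \eqref{DevBounds},
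\begin{equation}\label{Small}
\nu([t_1,t_2])\le c/K\qquad\hbox{and}\qquad\E|\vartheta_k(t_j)-p_k|\le c/K\quad(j=1,2).
\end{equation}
We call $\Gamma_k$ good if $|\vartheta_k(t_j)-p_k|\le\frac12$ for $j=1,2$, and bad otherwise. The probability that $\Gamma_k$ is bad is at most $c/K$.

{\it Step 2: decay on a good curve.} Let $\Gamma_k$ be good and let $x=\vartheta_k-p_k$. This function is nondecreasing, so $|x|\le\frac12$ on $[t_1,t_2]$. By Lemma \ref{Loops} (a), $(M+|x|)x'\ge|x|(1-|x|)$ almost everywhere on this interval. If $x(t)>0$, then
$$t_2-t\le\int_{x(t)}^{1/2}\Big(\frac Ms+\frac{M+1}{1-s}\Big)ds\le\log2-M\log x(t),$$
hence $x(t)\le2e^{(t-t_2)/M}$. In the same way, $-x(t)\le2e^{(t_1-t)/M}$. Thus, for $J=[s,s']\subset[t_1,t_2]$, the integral of $\alpha$ over $(\Gamma_k)_J$ is at most $2W(J)$, where
$$W(J)=e^{(t_1-s)/M}+e^{(s'-t_2)/M}.$$
Along $\Gamma_k$, the velocity of $z$ lies in $\ker\xi$. So the squared sine of its angle with the line $\C z$ is at least $u$, which means that $u|z|^{-2}\beta\le\alpha$ on $\Gamma_k$. Therefore
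\begin{equation}\label{Good}
H(\Gamma_k,J)\le2W(J)+\int_{(\Gamma_k)_J}u\,\omega\qquad\hbox{if $\Gamma_k$ is good.}
\end{equation}

{\it Step 3: absorption of the bad curves.} Suppose that $J^n\subset[t_1,t_2]$. By \eqref{Beta}, $\Xi^{n-1}\le(n-1)\,\Xi\wedge(\alpha+\omega)^{n-2}$. So Proposition \ref{Compare} (ii) and Crofton's formula give
$$\nu(J)\le c\,H(C,J^1)\le c\sum_{k=1}^{n-1}\E\,H(\Gamma_k,J^1).$$
By the Cauchy-Schwarz inequality, Lemma \ref{Slice} and Proposition \ref{Compare} (i), the bad curves contribute at most $cK^{-1/2}\nu(J^{n-1})$ to the last sum. For the good ones we use \eqref{Good}. By Proposition \ref{Compare} (iii) and \eqref{Small},
$$\E\int_{(\Gamma_k)_{J^1}}u\,\omega\le c\,\nu(J^2)\,\nu(J^1)\le\frac cK\,\nu(J^1).$$
Since $W(J^a)\le e^aW(J)$, we obtain
$$\nu(J)\le c\,W(J)+cK^{-1/2}\nu(J^n).$$
If $J\subset[t_1,t_2]$ but $J^n\not\subset[t_1,t_2]$, then $W(J)\ge e^{-n}$ and so $\nu(J)\le ne^nW(J)$.

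Let $Q$ be the supremum of $\nu(J)/W(J)$ over the intervals $J\subset[t_1,t_2]$. It is finite, and we have shown that $Q\le c+ce^nK^{-1/2}Q$. We choose $K$ such that $ce^nK^{-1/2}\le\frac12$. Then $\nu(J)\le c\,W(J)$ for all $J\subset[t_1,t_2]$.

{\it Step 4: conclusion.} Let $t$ be at distance more than $(K+1)M$ from $t_-$ and $t_+$, and let $J=[t,t+M]\subset[t_1,t_2]$. By Proposition \ref{Iso}, $\Dev(s)\le c\,\nu(J)$ for some $s\in J$. Hence
$$\sum_k|\Theta_k[t]-p_k|\le\Dev(s)+\nu(J)\le c\,W(J)\le c\,e^{K+1}w(t).$$
This is the required inequality.

Finally, suppose that $w(t)<1/4$ and let $r=e^{t/2}$. Then $r/2$ and $2r$ lie in $(r_-,r_+)$, and the bracket at these radii is at most $4w(t)$. By Theorem \ref{GB}, $\min(1,|\Def(\Eu_X,r)|)\le c\,w(t)$. So if $w(t)$ is less than a constant depending only on $n$, the integers $\chi(B_r,\Eu_X)$ and $\sum_k(-1)^{d-k}p_k$ differ by less than $1$. Enlarging $c$, we get the last assertion. \endproof

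The following corollary is the effective form of Dutertre's theorem. Its assumption holds for all small $\rho$.

\begin{corollary}\label{Local}
Let $\phi$ be a constructible function on $\mathring{B}_R$ and let $\rho<R$ be such that $\Theta_k(\overline{V_i},\rho)\le m_k(\overline{V_i})+\frac12$ for all $i$ and $k$. Let $M_i$ be the largest of the numbers $1$ and $m_k(\overline{V_i})$, $k\ge1$. For $0<r<\rho$, we have
$$\Big|\phi(0)-\sum_i\eta(V_i,\phi)\sum_{k=0}^{d_i}(-1)^{d_i-k}\Theta_k(\overline{V_i},r)\Big|\le c\sum_i|\eta(V_i,\phi)|\Big(\frac r\rho\Big)^{2/M_i}.$$
\end{corollary}
\proof Apply Theorem \ref{Main} to each $\overline{V_i}$ with $r_-=0$, $r_+=\rho$ and $p_k=m_k(\overline{V_i})$. For $r$ small, its last assertion gives $\Eu_{\overline{V_i}}(0)=\sum_k(-1)^{d_i-k}p_k$. We conclude with \eqref{Basis}. \endproof

The same argument with $r_-=\rho$ and $r_+=+\infty$ gives the global version.
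\begin{corollary}\label{Global}
Let $\phi$ be constructible with respect to a finite algebraic stratification of $\C^n$ and let $\rho$ be such that $\Theta_k(\overline{V_i},\rho)\ge\delta_k(\overline{V_i})-\frac12$ for all $i$ and $k$. Let $M_i$ be the largest of the numbers $1$ and $\delta_k(\overline{V_i})$, $k\ge1$. For $r>\rho$, we have
$$\Big|\chi(\C^n,\phi)-\sum_i\eta(V_i,\phi)\sum_{k=0}^{d_i}(-1)^{d_i-k}\Theta_k(\overline{V_i},r)\Big|\le c\sum_i|\eta(V_i,\phi)|\Big(\frac\rho r\Big)^{2/M_i}.$$
\end{corollary}
$\hfill\Box$

We end this section with the exact rate for a fixed germ $(X,0)$, $1\le d\le n-1$. The function
$$S(r)=\sup_{z\in X_{\rm reg}\cap S_r}\frac{{\rm dist}(z,T_zX)}{|z|}=\max_{C\cap\{|z|=r\}}\sqrt u,$$
where $T_zX$ is viewed as a linear subspace, is subanalytic. It tends to $0$ with $r$ by Proposition \ref{Compare} (iii). If it vanishes near $0$, the Euler vector field is tangent to $X$, the germ is a cone and $\Theta_k=m_k$ near $0$. Otherwise, $S(r)$ is equivalent to a positive multiple of $r^\theta$ for some rational number $\theta>0$.

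\begin{theorem}\label{Second}
Assume that $(X,0)$ is not a cone. There exist nonnegative numbers $I_k$, not all zero, with $I_k=0$ if $m_k=0$ or $k>d$, such that as $r\to0$,
$$\Theta_k(X,r)=m_k+\frac{kI_k+(\theta+1)(\theta+k+1)I_{k+1}}{\theta}\,r^{2\theta}+o(r^{2\theta}).$$
Consequently $\theta\ge1/\max_km_k$ and
$$\Def(\Eu_X,r)=r^{2\theta}\sum_{k=1}^d(-1)^{d-k}(\theta+k+1)I_k+o(r^{2\theta}).$$
\end{theorem}
\proof For $1\le k\le n-1$, let $U_k(t)=\E\int_{\Gamma_k\cap\{\tau=t\}}u\,d^c\tau$. Then $U_k(t)dt$ is the image by $\tau$ of the measure $u\,d\tau\wedge d^c\tau\wedge\alpha^{k-1}\omega^{k'}$ on $C$.

Consider a branch of $\Gamma_k$ at a point of $D$, with uniformizing parameter $s$. On this branch, $u|z|^{-2\theta}$ is either zero or the product of a power of $|s|$ and a positive continuous function. It is bounded, so it has a limit at $s=0$. Thus $e^{-\theta t}\int_{\Gamma_k\cap\{\tau=t\}}u\,d^c\tau$ converges as $t\to-\infty$. For $t\le t_0$ with $t_0$ fixed and small, it is dominated by a fixed multiple of the integrable variable $\vartheta_k(t_0)$. Hence
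$$I_k=(n-k)\lim_{t\to-\infty}e^{-\theta t}U_k(t)$$
exists. It vanishes if $m_k=0$, since there is then no such branch. We put $I_0=I_n=0$.

Let us write $G=d\tau\wedge d^c\tau$. Using \eqref{Beta}, equality \eqref{Weak} becomes
\begin{align*}
\int_C\zeta\,\alpha^k\omega^{k'}={}&(n-k)\int_Cu\,\zeta\,\big(\alpha^k+kG\alpha^{k-1}\big)\omega^{k'}\\
&+k'\int_Cu\,\big(\zeta'-(k+1)\zeta\big)\alpha^{k+1}\omega^{k'-1}\\
&+k'\int_Cu\,\big(\zeta''-(k+2)\zeta'+(k+1)\zeta\big)G\alpha^k\omega^{k'-1}.
\end{align*}
We replace $\zeta(\tau)$ with $\zeta(\tau-t)$, multiply by $e^{-\theta t}$ and let $t\to-\infty$. The terms on the right without $G$ tend to $0$, because $u=O(e^{\theta\tau})$ and $\nu$ has finite mass near $-\infty$. So the limit is
$$\big(kI_k+(\theta+1)(\theta+k+1)I_{k+1}\big)\int_{\mathbb R}\zeta(s)e^{\theta s}ds .$$
Since $\alpha^k\omega^{k'}\ge0$, the left-hand side has the same limit when $\zeta$ is the characteristic function of $[-1,0]$. Summing over the intervals $[t-j-1,t-j]$, $j\ge0$, we obtain the expansion of $\Theta_k$.

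By Proposition \ref{Compare} (iii), the $I_k$'s cannot all vanish. Theorem \ref{Main} then gives the bound on $\theta$. It also gives $\Def(\Eu_X,r)=\sum_k(-1)^{d-k}(m_k-\Theta_k(X,r))$ for $r$ small, and the last formula follows. \endproof

\section{Optimality of the estimates}

\subsection{Monomial curves}
For $M\ge1$, let $X_M=\{(t^M,t^{M+1})\mid t\in\C\}$. Put $s=|t|^2$ and $\lambda=(1+1/M)^2$. Then $r^2=s^M(1+s)$ and $\chi(B_r,\Eu_{X_M})=M$. By \eqref{Monotone},
$$\Theta_0=\frac{\lambda s}{1+\lambda s},\qquad\Theta_1=M+\frac s{1+s},\qquad\Def(\Eu_{X_M},r)=\frac{(\lambda-1)s}{(1+s)(1+\lambda s)} .$$
Up to absolute factors, both sides of Theorem \ref{GB} are equal to $\frac{s}{M(1+s)^2}$, for all $M$ and all $r$.

Theorem \ref{Main} applies with $(p_0,p_1)=(0,M)$, $r_-=0$ and $r_+$ the radius where $\lambda s=1$. On the whole of this interval, $\Theta_0\ge\frac12(r/r_+)^{2/M}$. It also applies with $(p_0,p_1)=(1,M+1)$, $r_-=\sqrt2$ and $r_+=+\infty$. There we have $M+1-\Theta_1\ge\frac12(r_-/r)^{2/(M+1)}$. So neither term of the bracket can be improved, except by a constant factor.

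The exponent in Corollary \ref{Local} is optimal in every dimension $d\ge1$, in spite of the alternating signs. Indeed, $X_M\times\C^{d-1}$ has only one limit of tangent hyperplanes at $0$, so $m_k=0$ for $k<d$, while $m_d=M$ and $\theta=1/M$. In Theorem \ref{Second}, only $I_d$ is nonzero, and the defect is exactly of order $r^{2/M}$.

\begin{remark}
{\rm The multiplicity does not control the rate. For $a\ge2$, the surface $z_1^2+z_2^a+z_3^{a+1}=0$ has multiplicity $2$. Along its section by $\{z_1=0\}$, the function $\sqrt u$ is of order $|z|^{1/a}$. So $\theta\le1/a$ and, by Theorem \ref{Second}, $\sum_k(\Theta_k-m_k)$ is at least of order $r^{2/a}$.}
\end{remark}

\subsection{The truncation}
It is natural to ask whether Theorem \ref{GB} holds with $|\Def(\phi,r)|$ on the left, at least on average in $r$. The dilogarithm provides a negative answer.

\begin{proposition}\label{Dilog}
There exist closed analytic sets $X_\epsilon\subset\C^{15}$ of pure dimension $5$ such that, for every fixed $\rho\ge3$,
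$$\lim_{\epsilon\to0}\ \frac1{\Theta(\Eu_{X_\epsilon},\rho)}\int_2^3|\Def(\Eu_{X_\epsilon},r)|\,dr=+\infty .$$
\end{proposition}
\proof The Bloch-Wigner function $D_2(t)={\rm Im}\,{\rm Li}_2(t)+\arg(1-t)\log|t|$ is single-valued and real analytic on $\C\setminus\{0,1\}$, and it attains its maximum at $t_0=e^{i\pi/3}$ (see \cite{Za}). With $x=\log t$ and $y=\log(1-t)$, consider the multivalued functions
$$z_1=x+iy,\qquad p=x-iy,\qquad z_2=\tfrac12(x^2+y^2)+ixy+2i\,{\rm Li}_2(t)+2D_2(t_0).$$
We have $dz_2=p\,dz_1$, $p+\bar z_1=2\log|t|-2i\log|1-t|$ and
$$|z_1|^2+2\,{\rm Re}\,z_2=\varphi(t):=2\log^2|t|+2\log^2|1-t|+4\big(D_2(t_0)-D_2(t)\big).$$
The function $\varphi\ge0$ is proper on $\C\setminus\{0,1\}$. It vanishes only at $t_0$, where it has a nondegenerate minimum.

Analytic continuation of the principal branch around $0$ and $1$ acts by
$$(z_1,z_2)\mapsto\big(z_1+a,\ z_2-\bar az_1-\tfrac12|a|^2\big),\qquad a=2\pi i\ \hbox{ and }\ a=-2\pi .$$
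These two maps generate a discrete Heisenberg group. Thus above a given $t$, the value of $z_1$ runs over a coset of $2\pi\mathbb Z[i]$ and, for each $z_1$, the value of $z_2$ runs over a coset of $8\pi^2i\mathbb Z$. In particular $(z_1,z_2)$ is a proper map on the associated covering of $\C\setminus\{0,1\}$.

Put $(\zeta_1,\zeta_2)=(\epsilon z_1,\epsilon^2z_2)$ and
$$F(\zeta)=\Big(\frac{\sqrt2\,\zeta_1}{1-\zeta_2},\ \frac{1+\zeta_2}{1-\zeta_2},\ \zeta_2^4\Big).$$
The map $F$ is a proper embedding of $\{\zeta_2\ne1\}$ into $\C^3$, so it sends our curve to a closed analytic curve $Y_\epsilon\subset\C^3$. We take $X_\epsilon=Y_\epsilon^5$.

Let us bound the curvatures. On $Y_\epsilon\cap B_\rho$, the point $\zeta$ stays in a fixed compact subset of $\{\zeta_2\ne1\}$. Hence $\varphi=O(\epsilon^{-2})$ and $\epsilon p$ is bounded. The corresponding values of $t$ form a set of area $O(\epsilon^{-1})$ for the metric $|dx|^2+|dy|^2$, and each of them gives $O(\epsilon^{-4})$ branches with value in $B_\rho$. The point of $Y_\epsilon$ and its tangent line are fixed holomorphic functions of $(\zeta_1,\zeta_2,\epsilon p)$, and $d\zeta_2=\epsilon p\,d\zeta_1$. So the area and the total curvature of $Y_\epsilon\cap B_\rho$ are $O(\epsilon^2\epsilon^{-1}\epsilon^{-4})=O(\epsilon^{-3})$. Since the total Chern form is multiplicative, $\Theta(\Eu_{X_\epsilon},\rho)=O(\epsilon^{-15})$.

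We turn to the Euler characteristic. On $Y_\epsilon$, we have $|F|^2=1+\epsilon^2g$, where
$$g=\frac{2\varphi}{|1-\zeta_2|^2}+\epsilon^{-2}|\zeta_2|^8\ge0 .$$
Let $U$ be a small closed disc centered at $t_0$, on which $\varphi$ has positive definite Hessian and $z_1$ is an embedding with image of diameter less than $2\pi$. The lifts of $U$ are disjoint embedded discs in $\C^2$. Let $s_0>0$ be the minimum of $\varphi$ outside $\mathring U$. For $\epsilon$ small, the set $\{g\le s_0\}$ lies above $\mathring U$, and it consists of regular points of $Y_\epsilon$.

On a lift of $U$ which meets this set, $\zeta_1$ and $\epsilon p$ are bounded, the first two derivatives of $\zeta_2$ with respect to $t$ are $O(\epsilon)$, and $\zeta_2=O(\epsilon^{1/4})$. So on such lifts the Hessian of $g$ tends uniformly to that of $2\varphi$, and $g$ is convex. It follows that for $r^2=5+s\epsilon^2$ with $s_0/2\le s\le s_0$, the set
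$$X_\epsilon\cap B_r=\{(w_1,\ldots,w_5)\in Y_\epsilon^5\mid g(w_1)+\cdots+g(w_5)\le s\}$$
consists of regular points and is a finite disjoint union of compact sets which are convex in the coordinates $t$. There are at least $N^5$ of them, where $N$ is the number of lifts of $t_0$ with $|\zeta_2|^8\le s_0\epsilon^2/10$.

This last condition bounds $|z_2|$ by a constant times $\epsilon^{-7/4}$, and $2\,{\rm Re}\,z_2=-|z_1|^2$ above $t_0$. So $N$ is of order $\epsilon^{-7/4}\cdot\epsilon^{-7/4}=\epsilon^{-7/2}$. Therefore $\Def(\Eu_{X_\epsilon},r)$ is at least of order $\epsilon^{-35/2}$ on a subinterval of $[2,3]$ whose length is of order $\epsilon^2$. The integral is at least of order $\epsilon^{-31/2}$, which proves the proposition. \endproof

\end{document}
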